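\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\pa}{\partial}
\newcommand{\Diff}{\operatorname{Diff}}
\newcommand{\SDiff}{\operatorname{SDiff}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\curl}{\operatorname{curl}}
\renewcommand{\div}{\operatorname{div}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\acc}{\rightsquigarrow}
\newcommand{\cC}{\mathcal C}

\begin{document}

\title{On the incompressible relaxation of magnetic fields below the exponent $3/2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a smooth, compactly supported, divergence-free field in $\R^3$ with almost no closed lines can be made arbitrarily small in $L^p$ by volume-preserving diffeomorphisms, for every $p<\frac32$ and however its lines are knotted or linked. The exponent is sharp. The proof approximates compressions by incompressible deformations, using thin tubes which carry volume, but almost no flux, across the field.
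\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the relaxation of a magnetic field frozen into an incompressible fluid. Let $M$ be a connected, oriented Riemannian $3$-manifold without boundary, with volume form $\mu$, and let $B\not\equiv0$ be a smooth divergence-free field with compact support $K$. We write $\Diff(M)$ for the diffeomorphisms joined to the identity by a compactly supported isotopy, and $\SDiff(M)$ for those among them which preserve $\mu$. A map $\psi\in\Diff(M)$ with Jacobian $J\psi$ deforms $B$ into the field $B^\psi$ given by
\[
B^\psi\circ\psi=\frac{D\psi\,B}{J\psi}\,.
\]
The \emph{relaxation problem} asks for the value of
\begin{equation}\label{e:Ep}
E_p(B):=\inf_{\varphi\in\SDiff(M)}\|B^\varphi\|_{L^p},
\end{equation}
and first of all for which fields it vanishes.

For $p=2$ this is the problem of Sakharov and Zeldovich. Freedman showed that the rotation field of a ball, whose lines are unlinked circles, can be relaxed to arbitrarily small energy; see \cite[Chapter III]{AK}. In the opposite direction, Arnold \cite{Ar} observed that helicity is an obstruction. In $\R^3$ the Hardy--Littlewood--Sobolev inequality gives his bound in the form
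\begin{equation}\label{e:hel}
\Big|\int B\cdot\curl^{-1}B\Big|\le C\|B^\psi\|_{L^{3/2}}^2\qquad\text{for all }\psi\in\Diff(\R^3).
\end{equation}
Freedman \cite{Fr} proved that any essentially linked invariant tubes are an obstruction as well, and Freedman and He \cite{FH} bounded the $L^{3/2}$ norm from below by an asymptotic crossing number. For later work on such bounds we refer to \cite{KV} and to the appendix of \cite{Me}.

These estimates apply only when $p\ge\frac32$. The dilation $x\mapsto\lambda x$ multiplies the $L^p$ norm by $\lambda^{3/p-2}$, so in a compressible fluid there is no obstruction below that exponent. An incompressible fluid cannot be dilated, and there linking can still prevent relaxation.

\begin{prop}\label{p:closed}
Let $M\subset\R^3$. Suppose that, for a set of pairs $(q,q')$ of positive measure, the field lines through $q$ and $q'$ are disjoint closed curves which no embedded sphere separates. Then $E_p(B)>0$ for every $p\ge1$.
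\end{prop}

This leaves the question of whether helicity, or the knotting and linking of lines which do not close up, is an obstruction for $p<\frac32$. We know of no earlier answer, and we show that it is not. Call $B$ \emph{aperiodic} if almost every point of $K$ is neither a zero of $B$ nor on a closed field line.

\begin{thm}\label{t:main}
Let $M$ be $\R^3$ or an open ball in $\R^3$, and let $B$ be aperiodic. Then
\[
E_p(B)=0\quad\text{for }1\le p<\tfrac32,\qquad\qquad
E_{3/2}(B)=\inf_{\psi\in\Diff(\R^3)}\|B^\psi\|_{L^{3/2}}.
\]
\end{thm}

By \eqref{e:hel} the first statement fails at $p=\frac32$ whenever the helicity is nonzero. For such fields the second statement fails for every $p>\frac32$, since its right-hand side then vanishes by scaling. As an example, take two linked tubes and set $B=f(r)(\pa_s+\alpha\,\pa_\vartheta)$ in each, where $s$ is the longitude, $(r,\vartheta)$ are polar coordinates on the cross-section, and $f>0$ inside the tube. For $p<\frac32$, $E_p(B)$ is positive when $\alpha=0$ and zero for every irrational $\alpha$.

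Theorem \ref{t:main} follows from a property of the closure of the orbit of $B$.

\begin{thm}\label{t:compress}
Let $B$ be aperiodic, $K\ne M$ and $1\le p<2$. If $\psi\in\Diff(M)$ satisfies $J\psi\le1$ on $K$, then there are $\varphi_k\in\SDiff(M)$ with $B^{\varphi_k}\to B^\psi$ in $L^p$.
\end{thm}

For ergodic fields the restrictions on $\psi$ and $p$ disappear, so that the physical energy is covered.

\begin{thm}\label{t:erg}
Let $M$ be closed, let the flow of $B$ be ergodic, and let $1\le p<\infty$. For every $\psi\in\Diff(M)$ there are $\varphi_k\in\SDiff(M)$ with $B^{\varphi_k}\to B^\psi$ in $L^p$. In particular, the infimum \eqref{e:Ep} does not change if it is taken over $\Diff(M)$. Moreover, every minimizing sequence $B_k$ for $E_2(B)$ satisfies $\curl B_k\times B_k\to0$ in the sense of distributions.
\end{thm}

The pressure of a smooth equilibrium is constant along field lines, so a smooth ergodic equilibrium is force-free \cite{Ar,Mo}. That argument says nothing about minimizing sequences, whose limits need be neither smooth nor ergodic. Theorem \ref{t:erg} is also close in spirit to the principle of Kruskal and Kulsrud \cite{KK}, in which mass is prescribed only for invariant regions.

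We do not characterize the fields with $E_2(B)=0$. Nor do we treat the fields which satisfy neither the aperiodicity assumption nor the hypothesis of Proposition \ref{p:closed}.

\section{Outline of the proof}

\subsection{Deforming the volume form}
We fix $p$ and the closed $2$-form $\beta=\iota_B\mu$, so that $\iota_{B^\psi}\mu=\psi_*\beta$. Instead of deforming $B$, we keep $\beta$ and vary the volume form. All volume forms are smooth, positive and equal to $\mu$ outside a compact set. We say that $\nu_k\to\nu$ \emph{smoothly} if the differences are supported in a fixed compact set and tend to zero in $C^\infty$.

Define $B_\nu$ by $\iota_{B_\nu}\nu=\beta$. This field preserves $\nu$ and has the same lines as $B$, so aperiodicity and ergodicity do not depend on $\nu$. We will often use the change of variables
\begin{equation}\label{e:push}
F_*(\iota_v\nu)=\iota_{v'}F_*\nu,\qquad v'\circ F=DF\,v,\qquad\int|v'|^p\,F_*\nu=\int|DF\,v|^p\,\nu .
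\end{equation}
We also need Moser's theorem \cite{Mos}: if $\nu-\nu'$ has zero integral and compact support in a connected open set $U$, then $F_*\nu=\nu'$ for some $F\in\Diff(U)$. If $\nu_k\to\nu$ smoothly and $\int(\nu_k-\nu)=0$, the corresponding maps can be chosen to converge to the identity in $C^\infty$, with supports in a fixed compact set.

\begin{defn}
Volume forms $\nu_k$ \emph{$\beta$-converge} to $\nu$ if there are $F_k\in\Diff(M)$ such that $(F_k)_*\nu_k\to\nu$ smoothly and $(F_k)_*\beta\to\beta$ in $L^p$. We write $\nu\acc\nu'$ if the constant sequence $\nu$ $\beta$-converges to $\nu'$.
\end{defn}

The relation $\acc$ obeys four rules.
\begin{itemize}
\item[(R1)] If $\nu\acc\nu'$, the maps $F_k$ can be chosen with $(F_k)_*\nu=\nu'$.
\item[(R2)] If $\nu\acc\nu_k$ for every $k$ and $\nu_k$ $\beta$-converges to $\nu'$, then $\nu\acc\nu'$. In particular, $\acc$ is transitive.
\item[(R3)] If $\tau$ is a smooth function and $\nu'=\nu+d(\tau\beta)$ is a volume form, then $\nu\acc\nu'$.
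\item[(R4)] If $\nu-\nu'$ has zero integral and compact support in one component of $M\setminus K$, then $\nu\acc\nu'$.
\end{itemize}
Rules (R1) and (R4) follow from Moser's theorem. Rule (R2) follows by a diagonal argument, since each fixed $F_k$ acts continuously on $L^p$. For (R3), put $\nu_s=\nu+s\,d(\tau\beta)$. The flow of $-\tau B_{\nu_s}$ pushes $\nu$ to $\nu_s$, and it preserves $\beta$ because $d\beta=0$ and $\iota_{B_{\nu_s}}\beta=0$.

Let $Z=\{q\in K:B(q)=0\}$. This compact set has measure zero if $B$ is aperiodic or ergodic. The core of the paper is the following pair of statements.

\begin{prop}[Transfer of volume]\label{p:transfer}
Let $\nu,\nu'$ be volume forms which agree near $Z$ and satisfy $\int(\nu-\nu')=0$. Then $\nu\acc\nu'$ in each of these cases:
\begin{itemize}
\item[(a)] $B$ is aperiodic, $K\neq M$, $p<2$, and $\nu'\le\nu$ on $K$;
\item[(b)] $M$ is closed, $B$ is ergodic, and $p<\infty$.
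\end{itemize}
\end{prop}

\begin{prop}[Removal of the zeros]\label{p:zeros}
There is an absolute constant $\kappa\in(0,\frac12)$ with the following property. Assume that $Z$ has measure zero and $p<\infty$. Let $\nu$ be a volume form, let $K_0$ be a compact set disjoint from $Z$, and let $f$ be a smooth function, compactly supported in a coordinate box, with $|f|\le\kappa$. Then there are smooth $\theta_k:M\to[0,1]$ such that $\theta_kf=f$ near $Z$, $\int|\theta_kf|\nu\to0$, and $(1+\theta_kf)\nu$ $\beta$-converges to $\nu$ through maps which are the identity on $K_0$.
\end{prop}

The idea behind Proposition \ref{p:transfer}(a) is as follows. By (R3), volume moves along the field lines at no cost. Aperiodicity lets us collect it on a family of thin stripes which carry little flux. We squeeze the stripes into a tube of radius $R$, slide the tube along itself until they have left $K$, and expand them there. The lines dragged along by the tube cost about $R^{2-p}$, which is small for $p<2$.

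The sliding map is the flow of a concentrated Mikado field in the sense of \cite{DS,MS}. A scheme of squeezing, transporting and expanding was used for a different purpose by Jerrard and Maor \cite{JM}.

\subsection{Proof of Theorems \ref{t:compress} and \ref{t:erg}}
It is enough to show that $\mu\acc\psi^*\mu$. Indeed, if $F_k$ are as in (R1), then $\varphi_k=\psi\circ F_k$ preserves $\mu$ and $(\varphi_k)_*\beta\to\psi_*\beta$.

Using a partition of unity, write $\psi^*\mu-\mu=\sum_{i=1}^Nh_i\mu$ with each $h_i$ supported in a coordinate box. Fix a form $\sigma\ge0$ with integral one and compact support disjoint from $Z$. For Theorem \ref{t:compress} we have $h_i\le0$ on $K$, and we take $\sigma$ supported outside $K$. Starting from $\mu$, add the increments
\[
\frac1n\Big(h_i\mu-\Big(\int h_i\mu\Big)\sigma\Big),\qquad i=1,\dots,N,
\]
one at a time, and repeat the cycle $n$ times. We end at $\psi^*\mu$, and every intermediate form is within $O(1/n)$ of the segment from $\mu$ to $\psi^*\mu$. For large $n$ they are therefore volume forms, and consecutive ones $\nu_-,\nu_+$ satisfy
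\[
\nu_-=(1+f)\nu_+-\Big(\int f\nu_+\Big)\sigma,
\]
where $f$ is supported in a coordinate box and $|f|\le\kappa$. In the case of Theorem \ref{t:compress}, $f\ge0$ on $K$.

Apply Proposition \ref{p:zeros} to $\nu_+$, $f$ and $K_0=\supp\sigma$, and set
\[
\nu_k=(1+\theta_kf)\nu_+-\Big(\int\theta_kf\,\nu_+\Big)\sigma .
\]
For large $k$ these are volume forms, and they $\beta$-converge to $\nu_+$. The difference $\nu_--\nu_k$ vanishes near $Z$ and has zero integral. In the case of Theorem \ref{t:compress} it equals $(1-\theta_k)f\nu_+\ge0$ on $K$. Proposition \ref{p:transfer} gives $\nu_-\acc\nu_k$, and (R2) gives $\nu_-\acc\nu_+$. Hence $\mu\acc\psi^*\mu$.

It remains to prove the last claim of Theorem \ref{t:erg}. Let $\psi_t$ be the flow of an arbitrary smooth field $X$, and put
\[
e_k(t)=\|B_k^{\psi_t}\|_{L^2}^2=\int\frac{|D\psi_t\,B_k|^2}{J\psi_t}\,\mu .
\]
By what we have proved, $e_k(t)\ge E_2(B)^2=\lim_j e_j(0)$. The second derivatives $e_k''$ are bounded on $[-1,1]$ uniformly in $k$, so $e_k'(0)\to0$. Finally,
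\[
e_k'(0)=\int\big(2\,\nabla_{B_k}X\cdot B_k-|B_k|^2\div X\big)\mu=-2\int X\cdot(\curl B_k\times B_k)\,\mu .
\]

\subsection{Proof of Theorem \ref{t:main}}
We may assume that $M$ is centered at the origin. Fix a closed ball $D\subset M$ containing $K$, and let $\psi\in\Diff(\R^3)$. For all small $\lambda>0$ the map $\lambda\psi$ embeds $D$ in $M$, preserves orientation, and has Jacobian at most one on $D$. By the disc theorem \cite{Pa}, it agrees on $D$ with an element of $\Diff(M)$. Theorem \ref{t:compress} then yields
\[
E_p(B)\le\lambda^{3/p-2}\|B^\psi\|_{L^p}\qquad(1\le p<2).
\]
For $p<\frac32$ let $\lambda\to0$. For $p=\frac32$ take the infimum over $\psi$; the reverse inequality is trivial.

\subsection{Proof of Proposition \ref{p:closed}}
Choose $t_0$ and a set $\mathcal S\subset K\times K$ of such pairs, with $|\mathcal S|>0$, on which both periods are at most $t_0$. Let $\gamma_t$ be the flow of $B$. Given $\varphi\in\SDiff(M)$, put
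\[
\ell(q)=\int_0^{t_0}|B^\varphi|(\varphi(\gamma_tq))\,dt,\qquad\text{so that}\qquad\int_K\ell=t_0\|B^\varphi\|_{L^1}.
\]
For $(q,q')\in\mathcal S$, the images of the two lines have lengths at most $\ell(q)$ and $\ell(q')$. They cannot lie in disjoint balls, so $|\varphi(q)-\varphi(q')|\le\ell(q)+\ell(q')$.

Since $\varphi$ preserves volume, the pairs in $K\times K$ with $|\varphi(q)-\varphi(q')|\le\delta$ have measure at most $\frac43\pi\delta^3|K|$. Choose $\delta>0$ so that this equals $\frac12|\mathcal S|$. Integrating over the remaining pairs of $\mathcal S$ gives $\frac12\delta|\mathcal S|\le2t_0|K|\,\|B^\varphi\|_{L^1}$. This proves the case $p=1$, and H\"older's inequality gives the others.

\section{Motion of volume along the field lines}

A \emph{flow box} is a coordinate box $(x,y,z)$ on which $\beta$ is a positive constant multiple of $dx\wedge dy$. Its \emph{plaques} are the segments on which $x$ and $y$ are constant. We write $dV=dx\wedge dy\wedge dz$. The \emph{marginal} of a form $h\,dV$, compactly supported in the box, is the function $\int h\,dz$. A form with zero marginal equals $d(\tau\beta)$, where $\tau$ is a constant multiple of $\int_{-\infty}^zh$. Thus (R3) allows us to replace a form by any other with the same marginal, as long as the total volume form stays positive. We call this \emph{sliding}.

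In the rest of this section we fix a volume form $\nu$ and identify $3$-forms with their densities with respect to $\nu$. Let $\gamma_t$ be the flow of $B_\nu$, let $P$ be the orthogonal projection of $L^2(K,\nu)$ onto the invariant functions, and set
\[
A_T^\pm g=\frac1T\int_0^Tg\circ\gamma_{\pm t}\,dt .
\]
By the mean ergodic theorem, $A^\pm_Tg\to Pg$ in $L^2$. The first lemma is a smooth, approximate form of the classical fact that two sets with the same conditional expectation can be matched along orbits.

\begin{lem}\label{l:match}
Let $u,w\ge0$ be smooth and supported in $K$, and let $\varepsilon>0$. There are smooth functions $\tau$, $0\le u'\le u$ and $0\le w'\le w$ such that $(w'-u')\nu=d(\tau\beta)$ and
\[
\|u-u'\|_{L^1}+\|w-w'\|_{L^1}\le\|P(u-w)\|_{L^1}+\varepsilon .
\]
\end{lem}

\begin{proof}
Let $N_\delta(s,t)=\frac12\big(s+t+\sqrt{(s-t)^2+\delta^2}\big)$. For $s,t\ge0$ we have $N_\delta\ge\max\{s,t,\delta/2\}$. Define
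\[
k(q,t)=\frac{u(q)\,w(\gamma_tq)}{T\,N_\delta\big(A^+_Tw(q),\,A_T^-u(\gamma_tq)\big)},\qquad
u'(q)=\int_0^Tk(q,t)\,dt,\qquad w'(q)=\int_0^Tk(\gamma_{-t}q,t)\,dt .
\]
The lower bound on $N_\delta$ gives $u'\le u$ and $w'\le w$. The function
\[
\tau(q)=-\int_0^T\!\!\int_0^tk(\gamma_{-s}q,t)\,ds\,dt
\]
satisfies $B_\nu\tau=w'-u'$, and $d(\tau\beta)=(B_\nu\tau)\nu$.

Now let $T\to\infty$. The function $1/N_\delta$ is Lipschitz, $A_T^+w\to Pw$ in $L^1$, and $(A_T^-u)\circ\gamma_t\to Pu$ in $L^1$ uniformly in $t$. Hence
\[
\int u'\,\nu=\int w'\,\nu\ \longrightarrow\ \int\frac{Pu\,Pw}{N_\delta(Pw,Pu)}\,\nu .
\]
As $\delta\to0$ the right-hand side tends to $\int\min\{Pu,Pw\}\,\nu$. We conclude using $Pu+Pw-2\min\{Pu,Pw\}=|P(u-w)|$.
\end{proof}

A flow box is \emph{generic} if, for almost every $q$ in it, the line through $q$ meets no other plaque with the same value of $y$ as $q$. Every point where $B\ne0$ lies in a generic flow box. To see this, start from any flow box and rotate the coordinates $(x,y)$. A field line meets at most countably many plaques, so each $q$ excludes at most countably many angles. By Fubini's theorem almost every angle works.

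\begin{lem}\label{l:stripes}
Let $B$ be aperiodic, let $u$ be smooth and compactly supported in a generic flow box, and let $\chi$ be smooth and $1$-periodic with mean one. Then
\[
\liminf_{\lambda\to\infty}\big\|P\big((\chi(\lambda y)-1)u\big)\big\|_{L^2}=0 .
\]
\end{lem}

\begin{proof}
For an integer $n\ne0$ let $g_\lambda=e^{2\pi in\lambda y}u$. For every $T$,
\[
\|Pg_\lambda\|_{L^2}^2\le\|A^+_Tg_\lambda\|_{L^2}^2=\frac1{T^2}\int_0^T\!\!\int_0^T\!\!\int(g_\lambda\circ\gamma_{t-s})\,\overline{g_\lambda}\;\nu\,ds\,dt .
\]
Average over $\lambda\in[0,\Lambda]$ and let $\Lambda\to\infty$. Only those $(q,s,t)$ contribute for which $q$ and $\gamma_{t-s}q$ lie in $\supp u$ and have the same $y$. For almost every $q$, the two points then lie on the same plaque and the line through $q$ is not closed. This forces $|t-s|\le t_0$, where $t_0$ bounds the time needed to cross $\supp u$ along a plaque. So the limit of the averaged right-hand side is at most $C/T$.

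Since $T$ is arbitrary, the average of $\|Pg_\lambda\|_{L^2}$ over $[0,\Lambda]$ tends to zero. The Fourier series of $\chi-1$ converges absolutely and has no constant term, and the claim follows.
\end{proof}

\section{Construction of the transfer map}\label{s:construction}

A \emph{bump} is a form $b(x)a(y)c(z)\,dV$ with smooth, nonnegative, compactly supported factors, in a coordinate box $Q$ where $x$ and $y$ range over $(-6,6)$. We require that $a$ and $b$ be supported in $(-1,1)$ and that $\int a=1$. This section and the next prove the following elementary case of Proposition \ref{p:transfer}(a).

\begin{lem}\label{l:bump}
Let $B$ be aperiodic and $p<2$. Let $u$ be a bump whose box $Q$ is a generic flow box or is disjoint from $K$. Let $\sigma\ge0$ have the same integral as $u$ and compact support in a component $O$ of $M\setminus K$. Then $\nu_0+u\acc\nu_0+\sigma$ for every volume form $\nu_0$.
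\end{lem}

By (R4) we may assume that $Q\cap O=\emptyset$. We describe the case of a flow box, and indicate the simplifications when $Q\cap K=\emptyset$.

\subsection{The tube}
Take the rectangle $|x|\le5$, $|y|\le3$ in a level set of $z$ in $Q$. Attach to it a narrow band which passes through $O$, so as to obtain an embedded annulus with coordinates $(x,y)\in[-5,5]\times\R/20\Z$. We arrange that the part $|y-10|\le3$ lies in $O$.

Extend $z$ to a transversal coordinate vanishing on the annulus. If $\nu_0=\rho\,dV$, replace $z$ by a large multiple of $\int_0^z\rho\,dz$; this does not change the plaques. Constant factors in $\beta$ and in the volume forms play no role, and we drop them. We obtain an embedded solid torus $N=(-5,5)\times\R/20\Z\times(-5,5)$ on which
\begin{equation}\label{e:tube}
\nu_0=dV,\qquad\beta=dx\wedge dy\ \text{ for }|y|<3,\qquad\beta=0\ \text{ for }|y-10|<3 .
\end{equation}
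(If $Q\cap K=\emptyset$, then $\beta=0$ for $|y|<3$ too.) After multiplying $b$ by a constant, the marginal of $u$ is $b(x)a(y)$.

We fix the following auxiliary objects:
\begin{itemize}
\item nonnegative $\vartheta\in C_c^\infty(-1,1)$ and $\vartheta_0\in C_c^\infty(4,5)$ with integral one;
\item a cutoff $\xi\in C_c^\infty((-3,3);[0,1])$ equal to one on $[-2,2]$;
\item an area-preserving flow $g_t$ of the $(x,z)$-plane, supported in $(-4,4)^2$, whose Hamiltonian is chosen so that $g_t(x,z)=(e^{-t}x,e^tz)$ as long as the trajectory stays in $[-3,3]^2$.
\end{itemize}
The construction depends on a small $R>0$ and a large integer $k$, and we let $k\to\infty$ first. Put $L=\log(1/R)$. Constants $C$ are independent of both parameters, while $C_R$ may depend on $R$.

\subsection{Collecting the volume on stripes}
Let $\chi_k\ge0$ be smooth and $1$-periodic, with mean one and support in $(0,\frac1k)+\Z$. Let $\zeta_k:\R\to[0,1]$ be smooth and $1$-periodic, equal to one on $\supp\chi_k$ and supported in $(-\frac1k,\frac2k)+\Z$.

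Apply Lemmas \ref{l:stripes} and \ref{l:match} with $\nu=\nu_0+u$. We find $\lambda_k\ge k$ and forms $0\le u_k\le u$, $0\le w_k\le\chi_k(\lambda_ky)u$ such that
\[
\nu_0+u\acc\nu_0+(u-u_k)+w_k,\qquad\int(u-u_k)+\int\big(\chi_k(\lambda_ky)u-w_k\big)\le\frac1k .
\]
Let $U_k$ and $W_k$ be the marginals of $u-u_k$ and $w_k$. By sliding,
\begin{equation}\label{e:nuk}
\nu_0+u\ \acc\ \nu_k:=\nu_0+\Big(U_k(x,y)\,\vartheta_0(z)+W_k(x,y)\,R^{-2}\vartheta(z/R^2)\Big)dV .
\end{equation}
We have $0\le U_k\le ba$ and $U_k\to0$ in $L^1$. The primitive of $\chi_k-1$ is bounded by one, so an integration by parts gives
\[
m_k(x):=\sup_y\Big|\int_{-\infty}^y\big(W_k(x,t)-b(x)a(t)\big)dt\Big|\le\frac C{\lambda_k}+\int\big(\chi_k(\lambda_ky)b(x)a(y)-W_k(x,y)\big)dy .
\]
Consequently
\begin{equation}\label{e:mk}
m_k\le C\qquad\text{and}\qquad m_k\to0\ \text{ in }L^1 .
\end{equation}
If $Q\cap K=\emptyset$ we take $U_k=0$, $W_k=ba$ and $\zeta_k\equiv1$. Then \eqref{e:nuk} follows from (R4).

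\subsection{Squeezing the stripes}
Let $t_k(y)=L\,\xi(y)\zeta_k(\lambda_ky)$, and let $G_k$ act on each cross-section $\{y=\mathrm{const}\}$ by $g_{t_k(y)}$. This map preserves $\nu_0$ and $y$, and $|\pa_zG_k|\le C_R$. By \eqref{e:tube} and \eqref{e:push}, $(G_k)_*\beta$ is bounded by $C_R$. It differs from $\beta$ only on a set of volume $O(1/k)$. Hence
\begin{equation}\label{e:G}
(G_k)_*\beta\to\beta\quad\text{in }L^p .
\end{equation}
Consider the two disjoint boxes
\[
Q_R=\{|x|,|z|<2R,\ |y|<2\},\qquad Q'=\{|x|,|y|<2,\ 4<z<5\}.
\]
On $Q_R$ we have $(G_k)_*\beta=e^{t_k(y)}dx\wedge dy$, while on $Q'$ the map $G_k$ is the identity. On the support of the last term in \eqref{e:nuk}, $G_k(x,y,z)=(Rx,y,z/R)$. Therefore
\[
(G_k)_*\nu_k=\nu_0+\Big(U_k\,\vartheta_0(z)+W_k(x/R,y)\,R^{-2}\vartheta(z/R)\Big)dV .
\]

We now remove the oscillations with Lemma \ref{l:tri} of the appendix. We apply it on $Q'$ to $U_k$, with limit zero, and on $Q_R$ to $W_k(x/R,y)$, using \eqref{e:mk}. This gives $F_k\in\Diff(Q'\cup Q_R)$ such that
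\begin{equation}\label{e:tilde}
\tilde\nu_k:=(F_kG_k)_*\nu_k\ \longrightarrow\ \tilde\nu:=\nu_0+b(x/R)\,a(y)\,R^{-2}\vartheta(z/R)\,dV\quad\text{smoothly}.
\end{equation}
Moreover, on $Q_R$,
\begin{equation}\label{e:F}
|\pa_zF_k|\le C_R,\qquad F_k\to\id\ \text{ and }\ \pa_zF_k\to e_3\ \text{ in measure}.
\end{equation}
Put $\beta_k=(F_kG_k)_*\beta$. By \eqref{e:G} and the last claim of Lemma \ref{l:tri}, used on $Q'$,
\begin{equation}\label{e:betak}
\beta_k\to\beta\quad\text{in }L^p(M\setminus Q_R).
\end{equation}

\subsection{Transport and expansion}
The remaining three maps do not depend on $k$. Choose $h\in C_c^\infty((-3,3)^2)$ equal to one on $[-2,2]^2$, and define the shear
\[
S(x,y,z)=\big(x,\ y+10\,h(x/R,z/R),\ z\big).
\]
It is supported in the thin closed tube $\cC=\{|x|,|z|\le3R\}\subset N$, and it translates $Q_R$ into $O$. Next, let $G$ act on each cross-section by $g_{L\xi(y-10)}$. Both maps preserve $\nu_0$. With $\omega(y,z)=a(y-10)\vartheta(z)$, we have
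\begin{equation}\label{e:slab}
(GS)_*\tilde\nu=\nu_0+\omega\,R^{-2}b(x/R^2)\,dV .
\end{equation}
Finally, let $\bar b(x)=\int_{-\infty}^xb$ and define $\Xi(x,y,z)=(X,y,z)$ by
\begin{equation}\label{e:X}
X+\omega\,\bar b(X)=x+\omega\,\bar b(x/R^2).
\end{equation}
This is a diffeomorphism supported in $\{|x|,|y-10|,|z|\le1\}$. It pushes \eqref{e:slab} to $\nu_0+\sigma_0$, where
\[
\sigma_0=\omega\,b(x)\,dV
\]
is supported in $O$ and does not depend on $R$. Setting $\Psi=\Xi\circ G\circ S\in\Diff(M)$, we conclude from \eqref{e:tilde} that
\begin{equation}\label{e:vol}
(\Psi F_kG_k)_*\nu_k=\Psi_*\tilde\nu_k\to\nu_0+\sigma_0\quad\text{smoothly}.
\end{equation}

\section{Estimates on the transferred field}

\subsection{The derivative of $\Psi$}
We claim that
\begin{equation}\label{e:DPsi}
|D\Psi|\le\frac{CL}R\ \text{ on }\cC\setminus Q_R,\qquad\qquad|\pa_z\Psi|\le\frac CR\ \text{ on }Q_R .
\end{equation}
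The shear preserves $\cC$, and $DS$ changes a unit vector by at most $C/R$, in the direction $e_2$. On $\cC$ we have $G(x,y,z)=(e^{-t}x,y,e^tz)$ with $t=L\xi(y-10)$ and $|e^tz|\le3$. Thus
\[
|\pa_xG|\le1,\qquad|\pa_yG|\le CL,\qquad|\pa_zG|\le1/R ,
\]
and $|D(GS)|\le CL/R$ on $\cC$.

Differentiating \eqref{e:X} gives $|\pa_yX|+|\pa_zX|\le C$ everywhere. It also gives $0<\pa_xX\le1$ outside the support of $\omega\,b(x/R^2)$, and that support lies in $GS(Q_R)$. The first bound follows. On $Q_R$ we have $GS(x,y,z)=(Rx,y+10,z/R)$, which gives the second.

\subsection{Proof of Lemma \ref{l:bump}}
Outside $\cC$ the shear is the identity. The maps $G$ and $\Xi$ are supported in $\{|y-10|<3\}$, where $\beta_k$ vanishes. Hence $\Psi$ fixes the form $\mathbf 1_{M\setminus\cC}\,\beta_k$, and \eqref{e:betak} gives
\begin{equation}\label{e:split}
\limsup_k\|\Psi_*\beta_k-\beta\|_{L^p}\le\|\beta\|_{L^p(\cC)}+\limsup_k\|\Psi_*(\mathbf 1_\cC\,\beta_k)\|_{L^p}.
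\end{equation}
Write $\beta_k=\iota_{v_k}\tilde\nu_k$. By \eqref{e:vol}, for large $k$ the form $\Psi_*\tilde\nu_k$ is comparable to $\mu$ with constants independent of $R$. So \eqref{e:push} yields
\[
\|\Psi_*(\mathbf 1_\cC\,\beta_k)\|_{L^p}^p\le C\int_\cC|D\Psi\,v_k|^p\,\tilde\nu_k .
\]

On $\cC\setminus Q_R$ we have $\tilde\nu_k=dV$ and $v_k\to B_{\nu_0}$ in $L^p$. This region has volume at most $CR^2$, so by \eqref{e:DPsi} its contribution is at most $CL^pR^{2-p}$ in the limit.

The box $Q_R$ contributes nothing if $Q\cap K=\emptyset$. Otherwise let $\rho_k\ge1$ be the density of $(G_k)_*\nu_k$ on $Q_R$. By \eqref{e:push}, $v_k\circ F_k=e^{t_k}\rho_k^{-1}\pa_zF_k$, and hence
\[
\int_{Q_R}|D\Psi\,v_k|^p\,\tilde\nu_k=\int_{Q_R}|(D\Psi\circ F_k)\,\pa_zF_k|^p\,e^{pt_k}\rho_k^{1-p}\,dV\le\int_{Q_R}|(D\Psi\circ F_k)\,\pa_zF_k|^p\,e^{pt_k}\,dV .
\]
We have $e^{t_k}\le1/R$ and $t_k\to0$ in measure. By \eqref{e:F} and bounded convergence, the last integral tends to $\int_{Q_R}|\pa_z\Psi|^p\,dV\le CR^{2-p}$. Inserting these bounds in \eqref{e:split}, we obtain
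\[
\limsup_k\|(\Psi F_kG_k)_*\beta-\beta\|_{L^p}^p\le C\,R^{2-p}\log^p(1/R).
\]

The right-hand side tends to zero with $R$, because $p<2$. Choose $R_j\to0$, and then $k_j$ large. In view of \eqref{e:vol}, the corresponding forms $\nu_{k_j}$ $\beta$-converge to $\nu_0+\sigma_0$. By \eqref{e:nuk} and (R2), $\nu_0+u\acc\nu_0+\sigma_0$. Rule (R4) then replaces $\sigma_0$ by $\sigma$. \qed

\section{Proofs of the key propositions}

\subsection{Proof of Proposition \ref{p:transfer}}
A smooth nonnegative form with compact support in a coordinate box is a smooth limit of finite sums of bumps with arbitrarily small boxes. Indeed, convolve it with a product mollifier, take Riemann sums, and translate and dilate the coordinates around each term. These operations preserve flow boxes and their genericity. By a partition of unity, the same holds for nonnegative forms with compact support in $M\setminus Z$, with boxes which are generic flow boxes or disjoint from $K$.

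\smallskip
\emph{Case (a).} The set $M\setminus Z$ is the disjoint union of the open sets $\{B\ne0\}$ and $M\setminus K$. We write $\nu=\nu_1+u$ and $\nu'=\nu_1+\sigma$, where $\nu_1$ is a volume form and $u,\sigma\ge0$ have compact support in $M\setminus Z$ and $M\setminus K$ respectively. To do so, take $\nu_1=\nu'$ on $K$. On $M\setminus K$, multiply $\nu$ by a smooth function with values in $(0,1]$ which is small on $\supp(\nu-\nu')$ and equals one outside a compact set. We may assume that $u\not\equiv0$.

Let $u^n\to u$ be finite sums of bumps as above, and let $\sigma^n$ be the multiple of $\sigma$ with the same integral as $u^n$. For large $n$, $\nu-u^n$ is a volume form. The support of $\sigma$ meets finitely many components of $M\setminus K$. Split each bump into multiples of itself, in proportion to the integrals of $\sigma$ over these components, and transfer them one at a time by Lemma \ref{l:bump}. This gives $\nu\acc\nu-u^n+\sigma^n$. The right-hand side converges smoothly to $\nu'$, and (R2) applies.

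\smallskip
\emph{Case (b).} First let $u$ and $w$ be bumps of equal integral in two disjoint flow boxes, and let $\nu_0$ be any volume form. We claim that $\nu_0+u\acc\nu_0+w$.

By ergodicity $P(u-w)=0$. Lemma \ref{l:match} therefore gives
\[
\nu_0+u\acc\nu_0+(u-u_k)+w_k,
\]
with $0\le u_k\le u$, $0\le w_k\le w$, and $u_k\to u$, $w_k\to w$ in $L^1$. In each of the two boxes, change the coordinate $z$ so that $\nu_0=dV$ on a thinner box. Slide $u-u_k$ and $w_k$ into these thinner boxes, to the forms $U_k\vartheta(z)dV$ and $W_k\vartheta(z)dV$, where $\vartheta\ge0$ is fixed and has integral one.

The marginals are uniformly bounded, and in $L^1$ we have $U_k\to0$ and $W_k\to ba$, the marginal of $w$. By Lemma \ref{l:tri} the resulting volume forms $\beta$-converge to $\nu_0+ba\vartheta\,dV$. Rule (R2) and a final slide prove the claim. If the two boxes are small but not disjoint, we pass through a third bump whose box is disjoint from both.

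In general, write $\nu=\nu_1+u$ and $\nu'=\nu_1+w$ with $\nu_1$ a volume form and $u,w\ge0$ supported away from $Z$. Approximate $u$ and $w$ by sums $u^n$ and $w^n$ of bumps with the same total integral. Splitting the bumps into multiples, we can arrange them in pairs of equal integral. The claim gives $\nu\acc\nu-u^n+w^n$ for large $n$, and (R2) concludes the proof. \qed

\subsection{Proof of Proposition \ref{p:zeros}}
We solve the Jacobian equation one scale at a time; compare \cite{RY}. Replacing one coordinate by the primitive of the density of $\nu$, we may work in an open subset of $\R^3$ with $\nu=dV$.

If $Z'=Z\cap\supp f$ is empty, take $\theta_k=0$. Otherwise let $d(q)$ be the distance from $q$ to $Z'$. Fix $s_0>0$ such that $\{d\le2s_0\}$ is a compact subset of the chart disjoint from $K_0$. On this set $|B_\nu|\le C\,d$.

For $r<s_0/3$ choose a smooth $\theta_r$ with values in $[0,1]$, equal to one on $\{d\le r\}$ and to zero on $\{d\ge3r\}$, with $|\nabla\theta_r|\le1/r$. Put $f_r=\theta_rf$. Then $f_r=f$ near $Z$, and $\|f_r\|_{L^1}\to0$ because $Z'$ is a compact null set. For small $r$ we also have $|\nabla f_r|\le2\kappa/r$.

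Let $\eta$ be a standard mollifier supported in the unit ball. For $0\le s\le s_0$ define
\[
\rho_s(q)=1+\int f_r(q-sq')\,\eta(q')\,dq',\qquad V_s(q)=\frac1{\rho_s(q)}\int f_r(q-sq')\,q'\,\eta(q')\,dq' .
\]
Then $\rho_s\ge\frac12$ and $\pa_s\rho_s+\div(\rho_sV_s)=0$. The time-$s_0$ flow $F_r$ of $V_s$ thus pushes $(1+f_r)dV$ to $\rho_{s_0}dV$, which tends smoothly to $dV$ as $r\to0$.

We may put derivatives either on $f_r$ or on the kernel, so
\[
|DV_s|\le\frac{C_0\kappa}{s+r}
\]
with an absolute constant $C_0$. We choose $\kappa\le1/C_0$. Since $V_s$ vanishes on $\{d\ge3r+s\}$, the map $F_r$ is the identity outside $\{d\le2s_0\}$, and a point $q$ does not move before the time $s_q=(d(q)-3r)_+$. As $s_q+r\ge\frac14(d(q)+r)$, Gronwall's inequality gives
\[
|DF_r(q)|\le\max\Big\{1,\frac{s_0+r}{s_q+r}\Big\}\le\frac{8s_0}{d(q)+r}\qquad\text{on }\{d\le2s_0\}.
\]
Hence $DF_r\,B_\nu$ is bounded uniformly in $r$.

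Now fix $q\notin Z'$. For small $r$ this point is at rest until the time $d(q)/2$. For $s\ge d(q)/2$ we have $V_s\to0$ in $C^1$ uniformly in $s$, because $\|f_r\|_{L^1}\to0$. So $F_r(q)\to q$ and $DF_r(q)\to\mathrm{Id}$. By \eqref{e:push}, $(F_r)_*\beta=\iota_{v_r}(\rho_{s_0}dV)$ with $v_r\circ F_r=DF_r\,B_\nu/(1+f_r)$, and
\[
\int|v_r-B_\nu|^p\rho_{s_0}\,dV=\int\Big|\frac{DF_r\,B_\nu}{1+f_r}-B_\nu\circ F_r\Big|^p(1+f_r)\,dV\to0
\]
by dominated convergence. Thus $(F_r)_*\beta\to\beta$ in $L^p$, and any sequence $r_k\to0$ does the job. \qed

\appendix
\section{A technical lemma}

The maps below are triangular rearrangements in the sense of Knothe \cite{Kn}. Their derivatives in $x$ and $y$ may be very large, but a field parallel to $e_3$ is affected only by the derivative in $z$.

\begin{lem}\label{l:tri}
Let $Q=I_1\times I_2\times I_3$ be a bounded open box. Let $b\in C_c^\infty(I_1)$, $a\in C_c^\infty(I_2)$ and $\theta\in C_c^\infty(I_3)$ be nonnegative, with $\int a=1$. Let $W_k(x,y)\ge0$ be smooth and supported in a fixed compact subset of $I_1\times I_2$. Assume that
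\[
m_k(x):=\sup_y\Big|\int_{-\infty}^y\big(W_k(x,t)-b(x)a(t)\big)dt\Big|
\]
is uniformly bounded and tends to zero in $L^1$. Then for large $k$ there are $F_k\in\Diff(Q)$ such that $(F_k)_*\big((1+W_k\theta)dV\big)\to(1+ba\theta)dV$ smoothly and
\begin{equation}\label{e:tri}
|F_k-\id|+|\pa_zF_k-e_3|\le C\big(m_k(x)+\|m_k\|_{L^1}\big),
\end{equation}
with $C$ independent of $k$. If moreover the $W_k$ are uniformly bounded and converge to $ba$ in $L^1$, then $(F_k)_*(dx\wedge dy)\to dx\wedge dy$ in $L^p(Q)$ for every $p<\infty$.
\end{lem}

\begin{proof}
Let $b_k(x)=\int W_k\,dy\ge0$ and $c_k=\int(b_k-b)\,dx$, so that $|b_k-b|\le m_k$ and $|c_k|\le\|m_k\|_{L^1}$. Fix $\eta\in C_c^\infty(I_1)$ with integral one, and put
\[
\rho_0=1+W_k\theta,\qquad\rho_1=1+b_ka\theta,\qquad\rho_2=1+(b+c_k\eta)a\theta .
\]
Then $\rho_0,\rho_1\ge1$, and $\rho_2\to\rho:=1+ba\theta$ smoothly. In particular $\rho_2\ge\frac12$ for large $k$. Define $Y(x,y,z)$ and $X(x,y,z)$ by
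\begin{align*}
\int_y^Y\rho_1(x,t,z)\,dt&=\theta(z)\int_{-\infty}^y\big(W_k(x,t)-b_k(x)a(t)\big)dt,\\
\int_x^X\rho_2(t,y,z)\,dt&=a(y)\theta(z)\int_{-\infty}^x(b_k-b-c_k\eta)(t)\,dt .
\end{align*}
The right-hand sides are supported in a fixed compact subset of $Q$. Differentiating the first identity in $y$ and the second in $x$, we see that $(x,Y,z)$ pushes $\rho_0dV$ to $\rho_1dV$ and that $(X,y,z)$ pushes $\rho_1dV$ to $\rho_2dV$. Both maps are isotopic to the identity by linear interpolation.

The derivatives $\pa_z\rho_1$, $\pa_y\rho_2$ and $\pa_z\rho_2$ are uniformly bounded. The same identities and their derivatives in $y$ and $z$ therefore give
\[
|Y-y|+|\pa_zY|\le Cm_k(x),\qquad|X-x|+|\pa_yX|+|\pa_zX|\le C\|m_k\|_{L^1}.
\]
Hence $F_k=(X(x,Y,z),Y,z)$ satisfies \eqref{e:tri}.

For the last claim, \eqref{e:push} shows that $(F_k)_*(dx\wedge dy)=\iota_{v_k}(\rho_2dV)$ with $v_k\circ F_k=\pa_zF_k/\rho_0$. By \eqref{e:tri} and bounded convergence,
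\[
\int_Q\Big|v_k-\frac{e_3}\rho\Big|^p\rho_2\,dV=\int_Q\Big|\frac{\pa_zF_k}{\rho_0}-\frac{e_3}{\rho\circ F_k}\Big|^p\rho_0\,dV\to0 .
\]
Since $\rho_2\to\rho$ uniformly, the proof is complete.
\end{proof}

\end{document}
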